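\documentclass[10pt,oneside]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\usepackage[a4paper,right=2cm,left=2cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\introname}{}
\newtheorem*{introinner}{\introname}
\newenvironment{introtheorem}[1]{\renewcommand{\introname}{Theorem #1}\begin{introinner}}{\end{introinner}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\hh}{\widehat{h}}
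\newcommand{\rc}{\mathcal{C}_\Theta}
\newcommand{\cyc}{\mathrm{cyc}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Reg}{Reg}

\title{Class Number Formulas and the Cohomology of Units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For dihedral extensions of degree $2q$ with $q$ odd, Caputo and Nuccio expressed a ratio of class numbers through the orders of cohomology groups of units. For every finite group, every Brauer relation and every prime $p$, we decide whether the cohomology groups of $S$-units determine the $p$-part of the ratio of $S$-class numbers, and whether finitely many of them do. Whenever they determine it, the ratio is a regularized Euler characteristic. This covers all relations in groups with cyclic Sylow subgroups and the standard relation of every Frobenius group. We also prove a closed formula, with one additional cohomological factor, for dihedral extensions of every degree and for extensions with group $A_4$, $S_4$ or $A_5$.
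\end{abstract}
\maketitle

\section{Introduction}

Let $L/k$ be a Galois extension of number fields with group $G$, and let $S$ be a finite set of places of $k$ containing the archimedean ones. A \emph{Brauer relation} is a formal sum $\Theta=\sum_H n_HH$ of subgroups of $G$ for which the virtual representation $\sum_H n_H\Q[G/H]$ is zero. The formula of Brauer \cite{Bra} and Kuroda reads
\begin{equation}\label{eq:brauer}
h_S(\Theta):=\prod_H h_S(L^H)^{n_H}=\prod_H\left(\frac{w(L^H)}{\Reg_S(L^H)}\right)^{n_H},
\end{equation}
where $h_S$, $\Reg_S$ and $w$ denote the $S$-class number, the $S$-regulator and the number of roots of unity. Algebraic proofs were given by de Smit \cite{dS02} and Caputo \cite{Cap25}.

Write $U=U_{L,S}$ for the group of $S$-units of $L$, and $h^i$, $\hh^i$ for the orders of ordinary and Tate cohomology groups. Suppose that $S$ is the set of archimedean places and that $G$ is dihedral of order $2q$ with $q$ odd. Let $F$ be the quadratic subextension and let $K$ be the field fixed by a subgroup $\Sigma$ of order $2$. Caputo and Nuccio \cite[Theorem 3.14]{CN} proved that
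\begin{equation}\label{eq:CN}
\frac{h_Lh_k^2}{h_Fh_K^2}=\frac{\hh^0(G,U)}{\hh^{-1}(G,U)}\cdot\frac{\hh^{-1}(\Sigma,U)}{\hh^0(\Sigma,U)}.
\end{equation}
The purpose of this paper is to find out exactly which Brauer relations have a formula of this kind.

The answer depends on the \emph{marks} $m_J(\Theta)=\sum_Hn_H|(G/H)^J|$ of $\Theta$ at the subgroups $J\subseteq G$. Being a Brauer relation means that $m_J(\Theta)=0$ for all cyclic $J$. Recall that $J$ is \emph{$p$-hypoelementary} if it has a normal Sylow $p$-subgroup with cyclic quotient.

\begin{definition*}
Let $\mathcal H_p(\Theta)$ be the set of $p$-hypoelementary subgroups $J$ with $m_J(\Theta)\neq0$. We call $\Theta$
\begin{itemize}
\item \emph{$p$-admissible} if no member of $\mathcal H_p(\Theta)$ has a central element of order $p$;
\item \emph{$p$-periodic} if every member of $\mathcal H_p(\Theta)$ has a cyclic Sylow $p$-subgroup.
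\end{itemize}
\end{definition*}

A $p$-periodic relation is $p$-admissible, because a $p$-hypoelementary group with a cyclic Sylow $p$-subgroup and a central element of order $p$ is cyclic. Put
\[
h^i(\Theta,U)=\prod_Hh^i(H,U)^{n_H},\qquad
\lambda_S(\Theta)=\prod_H\Bigl(\frac1{|H|}\prod_{w}d_w\Bigr)^{n_H},
\]
where $w$ runs over the places of $L^H$ above $S$ and $d_w$ is the local degree of $L/L^H$ at $w$. The factor $\lambda_S(\Theta)$ depends only on $\Theta$ and on the decomposition groups at $S$. We write $v_p$ for the $p$-adic valuation. Our main result consists of the following theorem and its converse.

\begin{introtheorem}{\ref{thm:main}}
Let $G$ be any finite group and let $\Theta$ be $p$-admissible. Then $P_U(t)=\sum_{i\geq1}v_p\bigl(h^i(\Theta,U)\bigr)t^i$ is a rational function with no pole at $t=-1$, and
\[
v_p\bigl(h_S(\Theta)\bigr)=\tfrac12v_p\bigl(\lambda_S(\Theta)\bigr)-P_U(-1).
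\]
If $\Theta$ is $p$-periodic and $n$ is a positive multiple of $2(p-1)$, then
\[
v_p\bigl(h_S(\Theta)\bigr)=\tfrac12v_p\bigl(\lambda_S(\Theta)\bigr)+\frac1n\sum_{i=1}^n(-1)^i\,i\,v_p\bigl(h^i(\Theta,U)\bigr).
\]
\end{introtheorem}

\begin{introtheorem}{\ref{thm:converse}}
If $\Theta$ is not $p$-admissible, there are an unramified $G$-extension $L/k$ and two sets $S,S'$ of completely split places, of the same cardinality, such that
\[
\hH^i(H,U_{L,S})\cong\hH^i(H,U_{L,S'})\ \text{ for all }H\subseteq G\text{ and }i\in\Z,\qquad v_p\bigl(h_S(\Theta)\bigr)\neq v_p\bigl(h_{S'}(\Theta)\bigr).
\]
If $\Theta$ is not $p$-periodic, the same can be achieved with isomorphisms for all $i$ in any given finite range.
\end{introtheorem}

Thus the cohomology groups of $S$-units and the decomposition groups determine the $p$-part of $h_S(\Theta)$ if and only if $\Theta$ is $p$-admissible. A fixed finite collection of cohomology groups suffices if and only if $\Theta$ is $p$-periodic. For general $G$ our counterexamples use finite places in $S$. We obtain counterexamples with ordinary class numbers only when $G$ is a $p$-group, and then for every non-zero $\Theta$.

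Theorem \ref{thm:main} applies at every prime to all relations in groups with cyclic Sylow subgroups, and to the standard relation of an arbitrary Frobenius group (Corollaries \ref{cor:cyclic} and \ref{cor:frobenius}). The relation behind \eqref{eq:CN} belongs to both families. For even $q$ the dihedral relation is not $2$-admissible, so a new ingredient is unavoidable. One factor is enough, namely the order $h^1_\cyc(G,U)$ of the group $H^1_\cyc(G,U)$ of classes in $H^1(G,U)$ that vanish on every cyclic subgroup.

\begin{introtheorem}{\ref{thm:poly}}
Let $G$ be a non-cyclic finite subgroup of $SO(3)$, that is, a dihedral group of any order $2q\geq4$, or $A_4$, $S_4$ or $A_5$. Let $K_1,K_2,K_3$ be the fields fixed by the stabilizers of points in the three orbits of poles of $G$ on the sphere. Then
\[
\frac{h_S(L)\,h_S(k)^2}{h_S(K_1)\,h_S(K_2)\,h_S(K_3)}
=\frac{\kappa(G)}{\prod_{v\in S}\kappa(G_v)}\cdot\frac{\hh^0(G,U)}{\hh^{-1}(G,U)}\cdot h^1_\cyc(G,U).
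\]
Here $G_v$ is a decomposition group at $v$, $\kappa(J)=|J|$ for cyclic $J$, and $\kappa(J)=2,\frac32,1,\frac12$ for $J$ non-cyclic dihedral, $A_4$, $S_4$, $A_5$ respectively.
\end{introtheorem}

For odd $q$ this is \eqref{eq:CN}. Together, Theorems \ref{thm:main} and \ref{thm:poly} compute the $2$-part of \emph{every} ratio $h_S(\Theta)$, in every finite group, from the cohomology of units of intermediate extensions (Corollary \ref{cor:two}). For odd $p$ the analogous statement is false (Proposition \ref{prop:odd}).

Before \cite{CN}, Jaulent \cite{Ja} had obtained a cohomological formula for the groups $\Z/p^s\rtimes T$, with $T$ abelian of exponent dividing $p-1$. Formulas in terms of unit indices have been studied much more widely: see \cite{Le} for biquadratic extensions, \cite{Wal} for Frobenius extensions, and \cite{dS01,Ba,BdS}. The closest work to ours is Caputo's recent paper \cite{Cap26}. For an arbitrary relation, it expresses the regulator constant of a module through cohomology in low degrees and the regulator constant of an auxiliary finite self-dual module. This last term is shown there to be trivial for dihedral groups with $q$ odd, and is left undetermined in general. We also use regulator constants \cite{DD}, and we start from the description of their behaviour in exact sequences due to Kani \cite{Ka} and Caputo \cite{Cap25}. Iterating that description produces alternating products of orders of cohomology groups with a remainder term, as observed in both papers. Our main task is to show that the remainder disappears under Abel summation. For the converse we control units by prescribing class groups, as Kataoka and Ozaki \cite{KO} do for $p$-groups.

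Section \ref{sec:prelim} is purely algebraic and computes regulator constants from cohomology. The class number formulas are deduced in Section \ref{sec:formula}. Since \eqref{eq:brauer} has algebraic proofs, they do not depend on $L$-functions. Section \ref{sec:converse} contains the counterexamples.

\section{Cohomological preliminaries}\label{sec:prelim}

We fix a finite group $G$, a Brauer relation $\Theta=\sum n_HH$ and a prime $p$. All modules in this section are finitely generated.

\begin{notation}
If $f$ is a positive function of subgroups, we put $f(\Theta)=\prod_Hf(H)^{n_H}$. We identify $\Theta$ with $\sum n_H[G/H]$ in the Burnside ring and write $\Theta=X-Y$ with finite $G$-sets $X,Y$. The rational Burnside algebra has primitive idempotents $\epsilon_J$, indexed by the conjugacy classes of subgroups. They satisfy $Z\epsilon_J=|Z^J|\epsilon_J$ for every $G$-set $Z$, and $\epsilon_J$ is a rational combination of the $G/H$ with $H\subseteq J$. In particular $\Theta=\sum_Jm_J(\Theta)\epsilon_J$. For a ring $R$, the permutation module on $Z$ is written $RZ$ or $R[Z]$.
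\end{notation}

Following \cite{Cap25}, the regulator constant of a $G$-module $B$ is
\[
\rc(B)=\prod_H\left(|B^H_{\mathrm{tors}}|^{-2}\det\Bigl(\tfrac1{|H|}\langle\cdot,\cdot\rangle\,\Big|\,B^H/B^H_{\mathrm{tors}}\Bigr)\right)^{n_H},
\]
where $\langle\cdot,\cdot\rangle$ is a $G$-invariant scalar product on $B\otimes\mathbb R$. It is a positive rational number, independent of the scalar product \cite[Theorem 2.17]{DD}.

\begin{lemma}\label{lem:rc}
\begin{enumerate}[label=\alph*)]
\item Let $0\to B'\to B\to B''\to0$ be exact, and let $d(H)$ be the order of the image of $(B'')^H\to H^1(H,B')$. Then $\rc(B)=\rc(B')\rc(B'')d(\Theta)^2$.
\item For a $G$-set $Z$ we have $\rc(\Z Z)=\hh^0(\Theta,\Z Z)^{-1}$.
\item If $C\subseteq G$ is cyclic, then $\hh^i(\Theta,\Z[G/C])=1$ for all $i$, and $\rc(\Z[G/C])=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part a) is \cite[Proposition 2.12]{Cap25}. For b), take $Z$ as an orthonormal basis. The sums over the $H$-orbits form an orthogonal basis of $(\Z Z)^H$, and an orbit with stabilizer $H_z$ contributes $1/|H_z|$ to the determinant. For c), Shapiro's lemma gives $\hh^i(\Theta,\Z[G/C])=\hh^i(C,\Z X)/\hh^i(C,\Z Y)$, and $X\cong Y$ as $C$-sets because their marks agree.
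\end{proof}

Both of our formulas for regulator constants will be checked by means of the next lemma.

\begin{lemma}\label{lem:rigid}
Let $\psi$ be a function from $G$-modules to a torsion-free abelian group which is additive in short exact sequences. If $\psi(\Z[G/C])=0$ for all cyclic $C$, then $\psi=0$.
\end{lemma}
\begin{proof}
The map of Grothendieck groups $G_0(\Z[G])\to G_0(\Q[G])$ has finite kernel by a theorem of Swan (\cite{Sw}, \cite[\S39]{CR}). By Artin's induction theorem, the $\Q[G/C]$ generate a subgroup of finite index in $G_0(\Q[G])$.
\end{proof}

We shall use Conlon's theorem \cite[\S81]{CR}: for finite $G$-sets $Z,Z'$, each of the conditions $\Z_pZ\cong\Z_pZ'$ and $\F_pZ\cong\F_pZ'$ is equivalent to the equality of their marks at all $p$-hypoelementary subgroups.

\begin{lemma}\label{lem:conlon}
\begin{enumerate}[label=\alph*)]
\item If $\Theta$ is $p$-admissible and $E\neq1$ is an elementary abelian $p$-subgroup, then $\Z_p[X^E]\cong\Z_p[Y^E]$ as $C_G(E)$-modules.
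\item If $\Theta$ is not $p$-admissible, there is $z\in G$ of order $p$ such that $\F_p[X^z]\not\cong\F_p[Y^z]$ as $C_G(z)$-modules.
\item If $\Theta$ is $p$-periodic, then $i\mapsto v_p(\hh^i(\Theta,B))$ has period $2(p-1)$ for every $G$-module $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $J\subseteq C_G(E)$ is $p$-hypoelementary, so is $JE$, and its centre contains $E$. Since $(X^E)^J=X^{JE}$, part a) follows from Conlon's theorem. For b), take $z$ central in some $J\in\mathcal H_p(\Theta)$ and note that $(X^z)^J=X^J$.

For c), extend $G/H\mapsto v_p(\hh^i(H,B))$ linearly to the rational Burnside algebra. This function depends only on the $p$-adic permutation module, so it kills $\epsilon_J$ unless $J$ is $p$-hypoelementary. It therefore suffices to prove the periodicity of $v_p(\hh^i(H,B))$ when $H$ has a normal cyclic Sylow $p$-subgroup $Q$. In that case the $p$-part of $\hH^i(H,B)$ is $\hH^i(Q,B)^{H/Q}$. The $(p-1)$-th power of a generator of $H^2(Q,\Z)$ is $H/Q$-invariant, and cup product with it gives the periodicity.
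\end{proof}

To treat non-periodic cohomology we need support varieties. Let $\Bbbk=\overline{\F}_p$, let $R$ be its ring of Witt vectors and let $\mathcal D$ be the bounded derived category of $R[G]$-modules. Its objects are represented by bounded complexes of lattices, and a bar denotes reduction modulo $p$. For $H\subseteq G$, put $A_H=H^{\mathrm{even}}(H,R)$ and let $V_H$ be the maximal spectrum of $H^{\mathrm{even}}(H,\Bbbk)$. The grading makes $V_H$ a cone, and we call its non-zero $\Bbbk^\times$-orbits \emph{lines}. We recall the following facts; see \cite[Chapters 4 and 5]{Ben}.

\begin{enumerate}[label=(V\arabic*)]
\item (Evens) $A_G$ is a finitely generated $R$-algebra. For $T,T'\in\mathcal D$, the $A_G$-module $\Ext^*(T,T')$ is finitely generated, and it is killed by $|G|$ in large degrees.
\item Every homogeneous element of $H^{\mathrm{even}}(H,\Bbbk)$ has a $p$-power that lifts to $A_H$. Indeed, Bockstein maps are derivations, so the $p$-th power of a class that lifts modulo $p^j$ lifts modulo $p^{j+1}$. If $p^{j-1}$ kills $H^{>0}(H,R)$, a class that lifts modulo $p^j$ lifts to $R$.
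\item (Quillen \cite{Qu}) For an elementary abelian $p$-group $E$, let $V_E^+$ be the complement in $V_E$ of the images of the $V_{E'}$ with $E'\subsetneq E$. Every point of $V_H$ is the image of some $y\in V_E^+$ with $E\subseteq H$, and the pair $(E,y)$ is unique up to $H$-conjugacy. The group $N_H(E)/C_H(E)$ acts freely on $V_E^+$.
\item For a bounded complex $\overline T$ of $\Bbbk[H]$-modules, let $V_H(\overline T)$ be the zero set of the classes that annihilate $\mathrm{id}_{\overline T}\in\Ext^*(\overline T,\overline T)$. If $H$ is a $p$-group, this is the support of $H^*(H,\overline T)$. For $E\subseteq H$, the variety $V_E(\overline T)$ is the preimage of $V_H(\overline T)$ (Avrunin and Scott \cite{AS}).
\end{enumerate}
The assertions in (V4) are usually stated for modules. We use them only away from the origin, where they extend to bounded complexes, since such a complex differs from a shifted module by a perfect complex.

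The next lemma says that, up to even shifts and multiplicities, $RX$ and $RY$ are locally isomorphic away from the origin.

\begin{lemma}\label{lem:local}
Let $\Theta$ be $p$-admissible and let $x\in V_G$ be non-zero. There are even integers $d_1,\dots,d_e$ with $e\geq1$, a morphism
\[
u\colon\bigoplus_{j=1}^e(RX)[-d_j]\longrightarrow\bigoplus_{i=1}^e(RY)[d_i]
\]
in $\mathcal D$, and a homogeneous $\zeta\in A_G$ of positive degree with $\zeta(x)\neq0$ which annihilates the identity of the cone of $u$.
\end{lemma}
\begin{proof}
Let $x$ be the image of $y\in V_E^+$. Then $E\neq1$. Put $C=C_G(E)$. By Lemma \ref{lem:conlon} there is a $C$-linear map
\[
f\colon RX\longrightarrow R[X^E]\stackrel{\cong}{\longrightarrow}R[Y^E]\longrightarrow RY,
\]
in which the outer arrows are the projection and the inclusion.

For a coset $gC$ with $g^{-1}Eg\subseteq C$, let $y_g\in V_C$ be the image of $y$ under the map induced by $E\to C$, $a\mapsto g^{-1}ag$. Let $\mathcal N$ be the set of these cosets for which $y_g$ is on the line through $y_1$, and put $e=|\mathcal N|$. Since $E$ is central in $C$, (V3) applied to $C$ shows that the cosets in $\mathcal N$ normalize $E$ and that $V_E^+\to V_C$ is injective. As $N_G(E)/C$ acts freely on $V_E^+$, the points $y_g$ with $gC\in\mathcal N$ are distinct.

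Consider the homogeneous ideal of classes that vanish on the lines through the remaining points $y_g$. By the Chinese remainder theorem, evaluation maps it onto $\Bbbk^{\mathcal N}$. It therefore contains homogeneous elements $\eta_1,\dots,\eta_e$ such that the matrix $\Lambda=(\eta_i(y_g))_{i,\,gC\in\mathcal N}$ is invertible. Raising all the $\eta_i$ to the same $p$-power preserves this property, so by (V2) we may lift them to $A_C$. Let $d_i=\deg\eta_i$ and define $u$ by
\[
u_{ij}=\cor_C^G(\eta_i\eta_jf)\in\Ext^{d_i+d_j}_{R[G]}(RX,RY).
\]

We claim that $\overline u$ induces an isomorphism on $H^*(E,-)$ localized at $y$. If $E'\subsetneq E$, some class that does not vanish at $y$ restricts to zero on $E'$. Hence the cohomology of $E'$ and all corestrictions from $E'$ vanish after localization. In particular
\[
H^*(E,\Bbbk X)_y=H^*(E,\Bbbk)_y\otimes\Bbbk[X^E],
\]
and similarly for $Y$. For the same reason, only the cosets with $g^{-1}Eg\subseteq C$ contribute to the double coset formula for $\res^G_E\overline u_{ij}$. Let $f_g\colon\Bbbk[X^E]\to\Bbbk[Y^E]$ be the map induced by $g\overline fg^{-1}$. It is bijective when $g$ normalizes $E$. The localized map is then given by a square matrix over the local ring $H^{\mathrm{even}}(E,\Bbbk)_y$, whose value at $y$ is the block matrix
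\[
\Bigl(\sum_{gC\in\mathcal N}\eta_i(y_g)\eta_j(y_g)f_g\Bigr)_{i,j}
=(\Lambda\otimes1)\cdot\operatorname{diag}(f_g)\cdot(\Lambda^{\mathsf T}\otimes1).
\]
This matrix is invertible, which proves the claim.

Let $T$ be the cone of $u$. The claim and (V4) give $y\notin V_E(\overline T)$, and hence $x\notin V_G(\overline T)$. By (V2) there is a homogeneous $\zeta\in A_G$ of positive degree with $\zeta(x)\neq0$ which kills $\mathrm{id}_{\overline T}$. Then $\zeta\,\mathrm{id}_T\in p\Ext^*(T,T)$. So $\zeta^n\mathrm{id}_T$ is divisible by $p^n$, and it vanishes for large $n$ by (V1). Replace $\zeta$ by $\zeta^n$.
\end{proof}

\begin{proposition}\label{prop:nopole}
Let $\Theta$ be $p$-admissible, let $B_1,B_2$ be $G$-modules and let $\delta\in\Ext^m_{\Z[G]}(B_1,B_2)$ with $m\geq0$. Then
\[
\sum_{i\geq1}t^i\sum_Hn_H\,v_p\Bigl(\bigl|\im\bigl(\delta\colon H^i(H,B_1)\to H^{i+m}(H,B_2)\bigr)\bigr|\Bigr)
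\]
is a rational function with no pole at $t=-1$.
\end{proposition}
\begin{proof}
For $T\in\mathcal D$, let $\Phi(T)$ be the image of $\delta\colon\Ext^*(T,B_1\otimes R)\to\Ext^{*+m}(T,B_2\otimes R)$, graded like the source. By (V1), $\Phi$ is an additive contravariant functor to finitely generated graded $A_G$-modules, and $\Phi^i(T)$ has finite length for large $i$. By the Hilbert--Serre theorem, the series $\sum_{i\gg0}\operatorname{length}(\Phi^i(T))t^i$ defines an element
\[
\pi(T)\in\Q(t)/\Q[t,t^{-1}],
\]
and $\pi(T[d])=t^d\pi(T)$. Extend $Z\mapsto\pi(RZ)$ linearly to the Burnside algebra with coefficients in $\Q[t,t^{-1}]$. The series in the statement represents $\pi(\Theta)$.

By Lemma \ref{lem:local} and Noetherianity, there are pairs $(u_1,\zeta_1),\dots,(u_r,\zeta_r)$ as in that lemma such that the $\zeta_s$ have no common zero other than the origin. For a $G$-set $Z$, the tensor product of $RZ$ and the arrows $u_1,\dots,u_r$ is a commutative $r$-dimensional cube in $\mathcal D$. Apply $\Phi$ to it and form the total complex $\mathcal K$, a bounded complex of finitely generated graded $A_G$-modules.

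Each edge in the $s$-th direction has a cone whose identity is killed by $\zeta_s$. After inverting $\zeta_s$, this edge induces isomorphisms on both functors $\Ext^*(-,B_j\otimes R)$, and therefore on $\Phi$. Hence $\mathcal K[\zeta_s^{-1}]$ is exact. It follows that the homology of $\mathcal K$ is killed by a power of each $\zeta_s$. By (V2), the ring $A_G/(p,\zeta_1,\dots,\zeta_r)$ is supported at the origin, so it is finite-dimensional. By Nakayama's lemma, the homology of $\mathcal K$ vanishes in all large internal degrees.

Let $\omega_s(t)=\sum_it^{d_i}$, where the $d_i$ are the even integers attached to $u_s$. Taking Euler characteristics of $\mathcal K$ degree by degree, we find
\[
\pi\Bigl(Z\prod_{s=1}^r\bigl(\omega_s(t^{-1})X-\omega_s(t)Y\bigr)\Bigr)=0.
\]
By linearity this also holds with $\epsilon_J$ in place of $Z$. Therefore $\pi(\epsilon_J)$ is killed by the Laurent polynomial
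\[
\prod_{s=1}^r\bigl(\omega_s(t^{-1})|X^J|-\omega_s(t)|Y^J|\bigr),
\]
whose value at $t=-1$ is $m_J(\Theta)^r\prod_s\omega_s(1)$. So $\pi(\epsilon_J)$ has no pole at $-1$ whenever $m_J(\Theta)\neq0$. Since $\Theta=\sum_Jm_J(\Theta)\epsilon_J$, the same is true of $\pi(\Theta)$.
\end{proof}

\begin{proposition}\label{prop:euler}
Let $\Theta$ be $p$-admissible. For every $G$-module $B$, the series $P_B(t)=\sum_{i\geq1}v_p(h^i(\Theta,B))t^i$ is a rational function with no pole at $-1$, and
\[
v_p\bigl(\rc(B)\bigr)=2P_B(-1).
\]
\end{proposition}
\begin{proof}
The first assertion is Proposition \ref{prop:nopole} with $\delta=\mathrm{id}_B$. Let $0\to B'\to B\to B''\to0$ be exact. For $i\geq0$ put
\[
b_i=\sum_Hn_Hv_p\bigl(|\im(H^i(H,B'')\to H^{i+1}(H,B'))|\bigr),
\]
and let $D(t)=\sum_{i\geq0}b_it^i$. The long exact sequences of cohomology give
\[
P_B(t)-P_{B'}(t)-P_{B''}(t)=-\sum_{i\geq1}(b_{i-1}+b_i)t^i=b_0-(1+t)D(t).
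\]
By Proposition \ref{prop:nopole}, $D$ has no pole at $-1$, so this expression has the value $b_0$ there. Lemma \ref{lem:rc}~a) now shows that $B\mapsto v_p(\rc(B))-2P_B(-1)$ is additive in exact sequences. It vanishes by Lemma \ref{lem:rc}~c) and Lemma \ref{lem:rigid}.
\end{proof}

For the rest of this section, $G$ is a non-cyclic finite subgroup of $SO(3)$. The set $\Pi$ of its poles, that is, of the points of the sphere with non-trivial stabilizer, consists of three orbits. Their stabilizers $H_1,H_2,H_3$ are cyclic, of orders $(2,2,q)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$ according as $G$ is dihedral of order $2q$, $A_4$, $S_4$ or $A_5$. Every cyclic subgroup is conjugate to a subgroup of some $H_j$.

The quotient of the sphere by $G$ is a sphere with three branch points. A path with two edges through these points gives it a cell structure with one face. Lifting this structure, we obtain an exact sequence
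\begin{equation}\label{eq:sphere}
0\longrightarrow\Z\longrightarrow C_2\longrightarrow C_1\longrightarrow C_0\longrightarrow\Z\longrightarrow0,\qquad C_2=\Z[G],\quad C_1=\Z[G]^2,\quad C_0=\Z\Pi.
\end{equation}
In particular $\Theta=1+2G-H_1-H_2-H_3$ is a Brauer relation. For a $G$-module $B$, put
\[
\chi(B)=\frac{\hh^{-1}(G,B)}{\hh^0(G,B)\,h^1_\cyc(G,B)},\qquad
\vartheta(B)=\prod_{j=1}^3\frac{\hh^0(H_j,B)}{\hh^{-1}(H_j,B)}.
\]
Being a product of Herbrand quotients, $\vartheta$ is multiplicative in exact sequences and depends only on $B\otimes\Q$. For $J\subseteq G$, Shapiro's lemma gives
\begin{equation}\label{eq:kappa}
\chi(\Z[G/J])=\frac1{|J|},\qquad\vartheta(\Z[G/J])=\hh^0(J,\Z\Pi)=|J|\,\kappa(J),
\end{equation}
with $\kappa$ as in the Introduction. Indeed, $\hh^0(J,\Z\Pi)$ is the product of the orders of the stabilizers over the orbits of poles of $J$, and a non-trivial cyclic group has two poles, both fixed.

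\begin{proposition}\label{prop:poly}
For $\Theta=1+2G-H_1-H_2-H_3$ and every $G$-module $B$, we have $\rc(B)=\chi(B)^2\vartheta(B)$.
\end{proposition}
\begin{proof}
Applying $\Hom_G(-,B)$ to \eqref{eq:sphere} gives a complex
\[
\mathcal K(B)\colon\quad0\longrightarrow B^G\longrightarrow\bigoplus_jB^{H_j}\longrightarrow B^2\longrightarrow B\longrightarrow B^G\longrightarrow0,
\]
which we place in degrees $-1,\dots,3$. It is exact in degrees $-1$ and $0$. With $I=\Ker(C_0\to\Z)$, its cohomology in degree $1$ is
\[
\operatorname{Coker}\bigl(\Hom_G(C_0,B)\to\Hom_G(I,B)\bigr)=\Ker\Bigl(H^1(G,B)\to\bigoplus_jH^1(H_j,B)\Bigr)=H^1_\cyc(G,B).
\]
The $\Z$-dual of \eqref{eq:sphere} ends with a free presentation $C_1^*\to C_2^*\to\Z\to0$. So the cokernel of $B^2\to B$ is $B_G$, and the last map of $\mathcal K(B)$ is the norm up to sign. The cohomology in degrees $2$ and $3$ is therefore $\hH^{-1}(G,B)$ and $\hH^0(G,B)$. We conclude that $\chi(B)$ is the multiplicative Euler characteristic of $\mathcal K(B)$.

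Given $0\to B'\to B\to B''\to0$, the sequence $0\to\mathcal K(B')\to\mathcal K(B)\to\mathcal K(B'')$ is exact. In the notation of Lemma \ref{lem:rc}, the cokernel of its last map has terms of orders $d(G),\prod_jd(H_j),1,1,d(G)$. The Euler characteristic of this cokernel is $d(\Theta)^{-1}$, and hence $\chi(B)=\chi(B')\chi(B'')d(\Theta)$. Thus $\rc/(\chi^2\vartheta)$ is multiplicative in exact sequences. It equals $1$ on $\Z[G/C]$ for cyclic $C$, by Lemma \ref{lem:rc}~c) and \eqref{eq:kappa}. Lemma \ref{lem:rigid} concludes the proof.
\end{proof}

\section{Class number formula}\label{sec:formula}

Let $L/k$, $S$ and $U$ be as in the Introduction, and let $S_L$ be the set of places of $L$ above $S$. The following form of \eqref{eq:brauer} is known (see \cite{Ka}, \cite[Proposition 2.15]{Ba} and \cite{Cap25}). We include the computation to fix the normalizations.

\begin{proposition}\label{prop:brauer}
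For every Brauer relation $\Theta$,
\[
h_S(\Theta)^2=\frac{\lambda_S(\Theta)}{\rc(U)}\qquad\text{and}\qquad\lambda_S(\Theta)=\frac{\rc(\Z)}{\rc(\Z S_L)}.
\]
\end{proposition}
\begin{proof}
The second equality is Lemma \ref{lem:rc}~b). For the first, use the scalar product $\sum_{\mathfrak w\in S_L}\log\|u\|_{\mathfrak w}\log\|u'\|_{\mathfrak w}$, with normalized absolute values. On $U^H$ we have $\frac1{|H|}\langle u,u'\rangle=\sum_wd_w\log\|u\|_w\log\|u'\|_w$, where $w$ runs over the places of $L^H$ above $S$. By the Cauchy--Binet formula, the determinant of this form is
\[
\Reg_S(L^H)^2\cdot\prod_wd_w\cdot\sum_w\frac1{d_w}=\Reg_S(L^H)^2\cdot\frac{|S_L|}{|H|}\prod_wd_w.
\]
Now apply \eqref{eq:brauer} and $\sum_Hn_H=0$.
\end{proof}

\begin{theorem}\label{thm:main}
If $\Theta$ is $p$-admissible, then $P_U(t)$ is a rational function with no pole at $-1$, and
\[
v_p\bigl(h_S(\Theta)\bigr)=\tfrac12v_p\bigl(\lambda_S(\Theta)\bigr)-P_U(-1).
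\]
If $\Theta$ is $p$-periodic and $n$ is a positive multiple of $2(p-1)$, then $-P_U(-1)=\frac1n\sum_{i=1}^n(-1)^i\,i\,v_p(h^i(\Theta,U))$.
\end{theorem}
\begin{proof}
The first part follows from Propositions \ref{prop:euler} and \ref{prop:brauer}. In the periodic case, Lemma \ref{lem:conlon}~c) gives
\[
P_U(t)=\frac{\sum_{i=1}^nv_p(h^i(\Theta,U))\,t^i}{1-t^n}.
\]
There is no pole at $-1$, so the value there is given by l'H\^opital's rule.
\end{proof}

The coefficients of $P_U$ grow at most polynomially, so $P_U(-1)$ is an Abel sum. If $\Theta$ is $p$-admissible for every $p$, the theorem therefore says that the ratio of class numbers is a regularized Euler characteristic:
\begin{equation}\label{eq:abel}
h_S(\Theta)=\lambda_S(\Theta)^{1/2}\lim_{t\to1^-}\prod_{i\geq1}h^i(\Theta,U)^{(-1)^{i-1}t^i}.
\end{equation}

\begin{corollary}\label{cor:cyclic}
All Brauer relations of $G$ are $p$-admissible if and only if the Sylow $p$-subgroups of $G$ are cyclic, and then all of them are $p$-periodic. Suppose that all Sylow subgroups of $G$ are cyclic, and let $n>0$ be divisible by $2(p-1)$ for every prime $p$ dividing $|G|$. Then every Brauer relation satisfies
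\[
h_S(\Theta)=\lambda_S(\Theta)^{1/2}\prod_{i=1}^nh^i(\Theta,U)^{(-1)^ii/n}.
\]
\end{corollary}
\begin{proof}
If $Q$ is a non-cyclic $p$-subgroup, a non-zero integral multiple of $\epsilon_Q$ is a Brauer relation that is not $p$-admissible. The rest follows from the definitions and Theorem \ref{thm:main}.
\end{proof}

\begin{corollary}\label{cor:frobenius}
Let $G=N\rtimes\Sigma$ be a Frobenius group with kernel $N$, and let $s=|\Sigma|$. Then $\Theta=1+sG-N-s\Sigma$ is a Brauer relation which is $p$-admissible for every $p$. In particular, if $F=L^N$, $K=L^\Sigma$ and $U$ is the group of ordinary units of $L$, then
\[
\frac{h_Lh_k^s}{h_Fh_K^s}=|N|^{(1-s)/2}\lim_{t\to1^-}\prod_{i\geq1}\left(\frac{h^i(G,U)^s}{h^i(N,U)\,h^i(\Sigma,U)^s}\right)^{(-1)^{i-1}t^i}.
\]
\end{corollary}
\begin{proof}
A subgroup $J$ with non-trivial centre lies in $N$ or in a conjugate of $\Sigma$. Its numbers of fixed points on $G/1$, $G/G$, $G/N$, $G/\Sigma$ are $(0,1,s,0)$ in the first case and $(0,1,0,1)$ in the second. Hence $m_J(\Theta)=0$, and also $m_1(\Theta)=0$. This proves the first assertion. Archimedean decomposition groups are cyclic, so $\rc(\Z S_L)=1$ by Lemma \ref{lem:rc}, and $\lambda_S(\Theta)=\rc(\Z)=|N|^{1-s}$. Now apply \eqref{eq:abel}.
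\end{proof}

For $G=A_4$ this relation is not $2$-periodic, since $m_G(\Theta)=3$. By Theorem \ref{thm:converse}, infinitely many degrees are then really needed in \eqref{eq:abel}.

\begin{theorem}\label{thm:poly}
Let $G$ be a non-cyclic finite subgroup of $SO(3)$ and let $K_j=L^{H_j}$. Then
\[
\frac{h_S(L)\,h_S(k)^2}{h_S(K_1)\,h_S(K_2)\,h_S(K_3)}
=\frac{\kappa(G)}{\prod_{v\in S}\kappa(G_v)}\cdot\frac{\hh^0(G,U)}{\hh^{-1}(G,U)}\cdot h^1_\cyc(G,U).
\]
\end{theorem}
\begin{proof}
The unit theorem gives $(U\oplus\Z)\otimes\Q\cong\Q S_L$, so $\vartheta(U)=\vartheta(\Z S_L)/\vartheta(\Z)$. Substituting Proposition \ref{prop:poly} in Proposition \ref{prop:brauer} and taking square roots, we get
\[
h_S(\Theta)=\frac{\chi(\Z)\,\vartheta(\Z)}{\chi(\Z S_L)\,\vartheta(\Z S_L)}\cdot\frac1{\chi(U)}.
\]
Since $S_L=\coprod_{v\in S}G/G_v$, the first factor is $\kappa(G)/\prod_v\kappa(G_v)$ by \eqref{eq:kappa}.
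\end{proof}

\begin{remark}
Let $G=\langle\sigma,\rho\mid\sigma^2=\rho^q=(\sigma\rho)^2=1\rangle$ with any $q\geq2$. Let $K,K',F$ be the fields fixed by $\sigma,\sigma\rho,\rho$, and let $r$ be the number of real places of $k$ that ramify in $L$. For ordinary class numbers the theorem reads
\[
\frac{h_Lh_k^2}{h_Fh_Kh_{K'}}=2^{1-r}\,\frac{\hh^0(G,U)}{\hh^{-1}(G,U)}\,h^1_\cyc(G,U).
\]
If $q$ is odd, then $K'$ is conjugate to $K$, and $H^1_\cyc(G,U)=0$ because all Sylow subgroups are cyclic. Moreover the Herbrand quotient of $U$ for $\Sigma=\langle\sigma\rangle$ is $2^{r-1}$. We thus recover \eqref{eq:CN}.

If $q$ is even, the mark of $\Theta$ at a Klein four-subgroup is $2$, so $\Theta$ is not $2$-admissible. The new factor already occurs for $L=\Q(\zeta_8)$ and $k=\Q$. There all class numbers are $1$ and $r=1$. From $U=\langle\zeta_8,1+\sqrt2\rangle$ one finds $\hh^0(G,U)=2$ and $\hh^{-1}(G,U)=4$. The group $H^1(G,U)\cong\Z/4$ is generated by the ambiguous ideal $(1-\zeta_8)$, and $H^1_\cyc(G,U)$ is its subgroup of order $2$, as the formula requires.
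\end{remark}

A standard reduction now gives a statement about all finite groups.

\begin{corollary}\label{cor:two}
Let $\Theta$ be any Brauer relation in any finite group $G$. Then $v_2(h_S(\Theta))$ is a rational linear combination, depending only on $\Theta$, of the $2$-adic valuations of the ratios attached to Frobenius and biquadratic subextensions $L^N/L^J$ in Corollary \ref{cor:frobenius} and Theorem \ref{thm:poly}. It is therefore determined by the decomposition groups at $S$, the numbers $\hh^i(J/N,U^N)$ for all subquotients $J/N$ of $G$, and the numbers $h^1_\cyc(J/N,U^N)$ for the biquadratic ones.
\end{corollary}
\begin{proof}
Let $J=Q\rtimes C$ be a non-cyclic $2$-hypoelementary subgroup, with $Q$ its Sylow $2$-subgroup. If $C$ acts trivially on the Frattini quotient of $Q$, then $J=Q\times C$, and $J$ has a quotient $\Z/2\times\Z/2$. Otherwise the Frattini quotient has a simple quotient $W$ on which $C$ acts non-trivially. Then $J$ maps onto the Frobenius group $W\rtimes\overline C$, where $\overline C$ is the image of $C$ in $\operatorname{Aut}(W)$.

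In either case, take the corresponding relation of the quotient and regard it as a relation $\Theta_J$ among subgroups of $J$. Its mark at $J$ is non-zero, and its mark vanishes at every subgroup not conjugate to a subgroup of $J$. By triangularity, some positive multiple of $\Theta$ differs from an integral combination of the $\Theta_J$ by a relation $\Theta_0$ with $\mathcal H_2(\Theta_0)=\varnothing$. By Conlon's theorem, all the numbers $\hh^i(\Theta_0,B)$ are $2$-adic units. So is $\lambda_S(\Theta_0)$, by Proposition \ref{prop:brauer} and Lemma \ref{lem:rc}~b). Hence $v_2(h_S(\Theta_0))=0$ by Theorem \ref{thm:main}.
\end{proof}

\section{Necessity of the hypotheses}\label{sec:converse}

We first construct finite modules that cohomology cannot tell apart, and then realize them as class groups. We use Auslander's theorem \cite{Au,Bo}: a finite-dimensional module $V$ over a finite-dimensional algebra is determined up to isomorphism by the function $W\mapsto\dim\Hom(W,V)$, and also by the function $W\mapsto\dim\Hom(V,W)$.

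\begin{lemma}\label{lem:modules}
\begin{enumerate}[label=\alph*)]
\item If $\Theta$ is not $p$-admissible, there are finite $G$-modules $M,M'$ of $p$-power order such that $\hH^i(H,M)\cong\hH^i(H,M')$ for all $H\subseteq G$ and $i\in\Z$, while
\[
\prod_H|M^H|^{n_H}\neq\prod_H|M'^H|^{n_H}.
\]
\item If $\Theta$ is not $p$-periodic and $n\geq1$, the same holds with isomorphisms for $|i|\leq n$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) Take $z$ as in Lemma \ref{lem:conlon}~b) and put $C=C_G(z)$. By Auslander's theorem there is an $\F_p[C]$-module $W$ such that $\Hom_C(W,\F_p[X^z])$ and $\Hom_C(W,\F_p[Y^z])$ have different dimensions. A presentation of $W$ gives a matrix $\alpha$ over $\F_p[C]$ whose kernels on the corresponding powers of $\F_p[X^z]$ and $\F_p[Y^z]$ have different dimensions. Since $|X^z|=|Y^z|$, we may pad $\alpha$ with zeros and assume that it is square, of size $s$. Thus, if $r_H$ is the dimension of the kernel of $\alpha$ on $\F_p[(G/H)^z]^s$, then
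\[
r:=\sum_Hn_Hr_H\neq0.
\]

Let $c\in C$ act on $G/\langle z\rangle$ by right multiplication by $c^{-1}$. This action commutes with that of $G$. Lift $\alpha$ to $\Z[C]$ and add a large multiple of $p$ times the identity matrix. We obtain an injective $G$-endomorphism $\alpha$ of $B=\Z[G/\langle z\rangle]^s$. Let $M$ be its cokernel, which is finite.

Shapiro's lemma gives $\hH^i(H,B)\cong\hH^i(\langle z\rangle,\Z[G/H])^s$, compatibly with the action of $C$. This group is $\F_p[(G/H)^z]^s$ for even $i$ and zero for odd $i$. So $\hH^i(H,M)$ is the cokernel of $\alpha$ on $\F_p[(G/H)^z]^s$ for even $i$, and its kernel for odd $i$. In both cases
\[
\hH^i(H,M)\cong\F_p^{r_H}.
\]
Since $H^1(H,B)=0$ for all $H$, Lemma \ref{lem:rc}~a) gives $\rc(M)=1$, that is, $\prod_H|M^H|^{n_H}=1$. Both properties persist when we replace $M$ by its $p$-primary part.

Finally choose an exact sequence $0\to M'\to(\Z/p^a)[G]^b\to M\to0$. Then $\hH^i(H,M')\cong\hH^{i-1}(H,M)\cong\F_p^{r_H}$ for all $i$, and
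\[
|M'^H|\,|M^H|=p^{ab(G:H)}p^{r_H}.
\]
As $\sum_Hn_H(G:H)=0$, we get $\prod_H|M'^H|^{n_H}=p^r\neq1$.

b) By a), we may assume that $\Theta$ is $p$-admissible. Take $J\in\mathcal H_p(\Theta)$ with a non-cyclic Sylow $p$-subgroup $Q$. If $Q$ were generalized quaternion, its involution would be central in $J$. So $Q$ contains a subgroup $E\cong\Z/p\times\Z/p$.

The Brauer quotients $\F_p[X^Q]$ and $\F_p[Y^Q]$ are not isomorphic, since their Brauer characters take the values $|X^J|$ and $|Y^J|$ at a generator of $J/Q$. Hence some indecomposable $\F_p[G]$-module $T$ with non-zero Brauer quotient at $Q$ has a non-zero multiplicity $\mu$ in the virtual module $\F_pX-\F_pY$. The restriction of $T$ to $Q$, and hence to $E$, has a trivial summand.

Let $\Omega$ be the Heller operator. For $j\neq0$, the restriction of $\Omega^jT$ to $E$ has the summand $\Omega^j\F_p$. This is indecomposable, of dimension greater than $1$ and prime to $p$, so it is not a summand of a permutation module. Consequently the modules $\Omega^jT$, $j\in\Z$, are pairwise non-isomorphic, and only $T$ is a summand of a permutation module.

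Define an additive function $\varphi$ on $\F_p[G]$-modules by $\varphi(\Omega^jT)=(-1)^j$ and $\varphi=0$ on all other indecomposables. By Auslander's theorem, the functions $\dim\Hom_G(V,-)$ with $V$ indecomposable are linearly independent over $\Q$. So, given finitely many modules $V$, there are $\F_p[G]$-modules $M,M'$ and an integer $c\geq1$ such that
\[
\dim\Hom_G(V,M)-\dim\Hom_G(V,M')=c\,\varphi(V)
\]
for each of them. We impose this for the indecomposable projectives, for the modules $V_H=\F_p[G/H]$, and for the $\Omega^iV_H$ with $|i|\leq n+1$. If $P$ is the projective cover of $\Omega^{i-1}V_H$, then
\[
\dim\hH^i(H,M)=\dim\Hom_G(\Omega^iV_H,M)+\dim\Hom_G(\Omega^{i-1}V_H,M)-\dim\Hom_G(P,M),
\]
and likewise for $M'$. Since $\varphi(\Omega^iV_H)+\varphi(\Omega^{i-1}V_H)=0=\varphi(P)$, the vector spaces $\hH^i(H,M)$ and $\hH^i(H,M')$ are isomorphic for $|i|\leq n$. On the other hand,
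\[
\sum_Hn_H\bigl(\dim M^H-\dim M'^H\bigr)=c\,\varphi(\F_pX-\F_pY)=c\mu\neq0.\qedhere
\]
\end{proof}

From now on, ``unramified'' includes the archimedean places. The \emph{$S$-Hilbert class field} of $L$ is its maximal abelian unramified extension in which the places above $S$ split completely.

\begin{proposition}\label{prop:arith}
Let $L/k$ be an unramified $G$-extension in which $S$ splits completely, and let $M$ be the $S$-class group of $L$. Suppose that the Galois group over $k$ of the $S$-Hilbert class field of $L$ is the split extension $M\rtimes G$. Then, for all $H\subseteq G$ and $i\in\Z$,
\[
h_S(L^H)=|H^{\mathrm{ab}}|\,|M_H|\qquad\text{and}\qquad\hH^i(H,U)\cong\hH^{i-2}(H,M)\oplus\hH^{i-3}(H,\Z).
\]
The isomorphisms commute with restriction and corestriction. If $G$ is a $p$-group, the same holds with $M$, the class field and the class numbers replaced by their $p$-parts.
\end{proposition}
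\begin{proof}
The $S$-Hilbert class field of $L$ is unramified and split at $S$ over $L^H$, and it contains the $S$-Hilbert class field of $L^H$. So the $S$-class group of $L^H$ is $(M\rtimes H)^{\mathrm{ab}}=M_H\times H^{\mathrm{ab}}$.

Let $\mathcal U$ be the group of id\`eles of $L$ that are units outside $S_L$, let $C_L$ be the id\`ele class group, and put $Q_L=\mathcal U/U$. Our hypotheses make $\mathcal U$ cohomologically trivial, so $\hH^i(H,U)\cong\hH^{i-1}(H,Q_L)$. Consider the exact sequence
\[
1\longrightarrow Q_L\longrightarrow C_L\longrightarrow M\longrightarrow1.
\]
By the Shafarevich--Weil theorem \cite[Chapter XV]{AT}, the image in $H^2(G,M)$ of the fundamental class $\gamma\in H^2(G,C_L)$ is the class of the extension $M\rtimes G$, which is zero. So $\gamma$ lifts to some $\widetilde\gamma\in H^2(G,Q_L)$. By Tate's theorem, cup product with $\res\gamma$ is an isomorphism $\hH^{i-3}(H,\Z)\to\hH^{i-1}(H,C_L)$. The long exact sequence therefore breaks into sequences
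\[
0\longrightarrow\hH^{i-2}(H,M)\longrightarrow\hH^{i-1}(H,Q_L)\longrightarrow\hH^{i-3}(H,\Z)\longrightarrow0,
\]
which are split by cup product with $\res\widetilde\gamma$. These splittings commute with restriction and corestriction. For a $p$-group the same argument applies, because the prime-to-$p$ part of the class group is cohomologically trivial.
\end{proof}

\begin{theorem}\label{thm:converse}
\begin{enumerate}[label=\alph*)]
\item If $\Theta$ is not $p$-admissible, there are an unramified $G$-extension $L/k$ and two finite sets $S,S'$ of completely split places, of the same cardinality and containing the archimedean places, such that $v_p(h_S(\Theta))\neq v_p(h_{S'}(\Theta))$ and $\hH^i(H,U_{L,S})\cong\hH^i(H,U_{L,S'})$ for all $H\subseteq G$ and $i\in\Z$.
\item If $\Theta$ is not $p$-periodic and $n\geq1$, the same holds with isomorphisms for $|i|\leq n$.
\item If $G$ is a $p$-group and $\Theta\neq0$ in the Burnside ring, there are two unramified $G$-extensions $L/k$ and $L'/k'$ with $\hH^i(H,\mathcal O_L^\times)\cong\hH^i(H,\mathcal O_{L'}^\times)$ for all $H$ and $i$, whose ratios of ordinary class numbers have different $p$-parts.
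\end{enumerate}
\end{theorem}
\begin{proof}
Take $M,M'$ as in Lemma \ref{lem:modules}, with $n+2$ in place of $n$ for b). Since $|M_H|=|M^H|\,\hh^{-1}(H,M)/\hh^0(H,M)$, and likewise for $M'$, we have
\[
\prod_H|M_H|^{n_H}\neq\prod_H|M'_H|^{n_H}.
\]
It therefore suffices to realize $M$ and $M'$ as in Proposition \ref{prop:arith}.

By a theorem of Fr\"ohlich \cite{Fr}, every finite group is the Galois group of an extension of number fields unramified at all finite places. After composing with a linearly disjoint imaginary quadratic field, the extension is unramified at infinity as well. Let $\widetilde L/k$ be such an extension with group $(M\oplus M')\rtimes G$. Put $L=\widetilde L^{M\oplus M'}$ and $L_M=\widetilde L^{M'}$, so that $\Gal(L_M/k)=M\rtimes G$.

The Hilbert class field $L^1$ of $L$ is Galois over $k$ and contains $L_M$. By Chebotarev's theorem, each element of $\Gal(L^1/L_M)$ is a Frobenius element in $L^1/k$ above some prime of $k$. Choose one such prime for each element, and let $S$ consist of these primes and the archimedean places. Then $S$ splits completely in $L_M$, and $L_M$ is the $S$-Hilbert class field of $L$. Define $S'$ in the same way from $\widetilde L^M$. Adding primes that split completely in $L^1$, we may assume that $|S|=|S'|$. This proves a) and b).

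In case c), $\Theta$ has a non-zero mark at a non-trivial $p$-group, so it is not $p$-admissible. Ozaki \cite{Oz} proved that every finite $p$-group is the Galois group of the maximal unramified $p$-extension of a totally imaginary number field. Apply this to $M\rtimes G$ and to $M'\rtimes G$, and let $L$ and $L'$ be the fields fixed by $M$ and $M'$. Their $p$-class groups are $M$ and $M'$, and the last assertion of Proposition \ref{prop:arith} applies.
\end{proof}

We finish by showing that Corollary \ref{cor:two} has no analogue at odd primes, even if restriction and corestriction maps are taken into account.

\begin{proposition}\label{prop:odd}
Let $p$ be odd, let $G=\Z/p\times\Z/p$ and let $\Theta=1+pG-\sum_{|N|=p}N$. There are two unramified $G$-extensions, with groups of ordinary units $U_1$ and $U_2$, such that:
\begin{enumerate}[label=\alph*)]
\item there are isomorphisms $\hH^i(H,U_1)\cong\hH^i(H,U_2)$ for all $H$ and $i$, which commute with restriction and corestriction;
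\item $\hH^i(G/N,U_1^N)\cong\hH^i(G/N,U_2^N)$ for all $N\subseteq G$ and all $i$;
\item the two ratios of class numbers have different $p$-parts.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $a,b$ generate $G$, let $\F=\F_{p^2}$ and choose $\omega\in\F\setminus\F_p$. Put $\tau=(a-1)+\omega(b-1)$ and $M_j=\F[G]/(\tau^j)$ for $j=1,2$. For every $g\neq1$ in $G$, the elements $\tau$ and $g-1$ generate the maximal ideal of $\F[G]$, so that
\[
\F[G]=\F[\tau]/(\tau^p)\otimes_\F\F[\langle g\rangle].
\]
Hence $M_j$ is free of rank $j$ over $\F[\langle g\rangle]$, and its Tate cohomology vanishes on all proper subgroups. As $j<p$, it has a minimal complete resolution in which every term is $\F[G]$ and the maps are alternately $\tau^j$ and $\tau^{p-j}$. Therefore $\hH^i(G,M_j)\cong\F$ for all $i$.

Realize $M_j\rtimes G$ by Ozaki's theorem, as in the proof of Theorem \ref{thm:converse}. Then a) follows from Proposition \ref{prop:arith}. For b), we may assume that $|N|=p$. The group $H^1(G/N,U_j^N)$ is the kernel of the restriction $H^1(G,U_j)\to H^1(N,U_j)$, so it is the same for $j=1,2$. The cohomology of $G/N$ is killed by $p$ and has period $2$, and the Herbrand quotient of $U_j^N$ is $1/p$ in both cases. This gives b).

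Finally, $(M_j)_H$ has dimension $pj$, $j$ or $1$ over $\F$ according as $|H|=1$, $p$ or $p^2$. So $\prod_H|(M_j)_H|^{n_H}=p^{2(p-j)}$, and c) follows from Proposition \ref{prop:arith}.
\end{proof}

\end{document}
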